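\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\uk}{{\underline{k}}}
\newcommand{\bs}{\backslash}
\newcommand{\ve}{\varepsilon}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Equidistribution for Siegel cusp forms]
{A short proof of equidistribution for holomorphic Siegel cusp forms in the level aspect}
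\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim, Wakatsuki and Yamauchi proved that the Hecke eigenvalues of holomorphic Siegel cusp forms of degree $n$, weight $k_1\ge\dots\ge k_n>n+1$ and principal level $N$ are equidistributed for the Plancherel measure, with error $O(N^{-n})$ and polynomial dependence on the Hecke operator. We give a short proof for the same weights and with the same saving. It uses neither Arthur's trace formula nor zeta functions. The Schwarz lemma and a spectral gap for the Dolbeault operator bound the error by the relative volume of the thin part of the Siegel modular variety.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a reductive group $G$ over $\Q$, one expects the $p$-adic components of a growing family of automorphic representations to be distributed according to the Plancherel measure. Building on Sauvageot's density principle \cite{Sau}, Shin \cite{Shin} proved this for cohomological families, and Shin and Templier \cite{ST} obtained a power-saving error term. Their families contain a whole discrete series $L$-packet at the real place. It is harder to keep only the holomorphic member, because unipotent terms then survive in the trace formula. Kim, Wakatsuki and Yamauchi did this for Siegel cusp forms, first in degree two \cite{KWY2} and then, in the level aspect, in every degree \cite{KWY}. Dalal \cite{Dalal} treated a single discrete series in the weight aspect.

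Our purpose is to give a simpler proof of the main theorem of \cite{KWY}. Its statement needs some notation.

From now on $G=\Sp(2n)$. Fix integers $k_1\ge\dots\ge k_n>n+1$. Let $\sigma_\uk$ be the holomorphic discrete series of $G(\R)$ of lowest weight $\uk=(k_1,\dots,k_n)$, and let $d_\uk$ be its formal degree. For a finite set $S_1$ of primes put
\[
S=S_1\cup\{\infty\},\qquad N_1=\prod_{p\in S_1}p,\qquad K_{S_1}=\prod_{p\in S_1}G(\Z_p).
\]
We give $K_{S_1}$ volume one in $G(\Q_{S_1})=\prod_{p\in S_1}G(\Q_p)$. For an integer $\kappa\ge1$, let $\cH^{\rm ur}(G(\Q_{S_1}))^\kappa$ be the space of $K_{S_1}$-bi-invariant functions supported on the elements $x$ for which $N_1^\kappa x$ is integral. By the Cartan decomposition, these are the Hecke elements of height at most $\kappa$ in the sense of \cite{KWY}.

Let $N$ be prime to $N_1$. We write $\Gamma(N)\subset G(\Z)$ and $K^S(N)\subset\prod_{p\notin S}G(\Z_p)$ for the principal congruence subgroups. The counting measure on the unitary dual of $G(\Q_{S_1})$ is
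\begin{equation}\label{mu}
\widehat\mu_{N,S_1,\uk}=\frac{1}{d_\uk\vol(\Gamma(N)\bs G(\R))}
\sum_{\pi_\infty\simeq\sigma_\uk}m_{\rm cusp}(\pi)\,\dim(\pi^S)^{K^S(N)}\,\delta_{\pi_{S_1}},
\end{equation}
where $\pi$ runs over the cuspidal representations of $G(\A)$. The denominator is independent of the Haar measure on $G(\R)$. Put $\widehat h(\pi_{S_1})=\tr\pi_{S_1}(h)$, and let $\widehat\mu^{\rm pl}_{S_1}$ be the Plancherel measure.

\begin{thm}\label{main}
Let $k_1\ge\dots\ge k_n>n+1$. For every $S_1$ and $\kappa$, every $N\ge3$ prime to $N_1$, and every $h\in\cH^{\rm ur}(G(\Q_{S_1}))^\kappa$ with $|h|\le1$,
\[
\widehat\mu_{N,S_1,\uk}(\widehat h)=\widehat\mu^{\rm pl}_{S_1}(\widehat h)+O\big(N_1^{(8n^2+n)\kappa}N^{-n}\big).
\]
The implied constant depends only on $n$ and $\uk$.
\end{thm}

This is \cite[Theorem 1.1]{KWY}, with $a=8n^2+n$ and $b=0$, and with the hypothesis $N\ge c_0N_1^{2n\kappa}$ weakened to $N\ge3$. (See Remark \ref{normal} for the normalization of the measure.)

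The vertical Sato--Tate theorem follows in the usual way. Let $S_\uk(\Gamma(N))$ be the space of Siegel cusp forms of weight $\uk$ for $\Gamma(N)$, and let $HE_\uk(N)$ be a basis of eigenforms for the Hecke operators away from $N$. For $p\nmid N$, each $F\in HE_\uk(N)$ determines a point $\pi_{F,p}$ of the unramified unitary dual $\Omega_p$ of $G(\Q_p)$.

\begin{thm}\label{vertical}
Let $k_n>n+1$, let $p$ be a prime, and let $f$ be a continuous function on $\Omega_p$. Then
\[
\lim_{N\to\infty,\ p\nmid N}\frac1{|HE_\uk(N)|}\sum_{F\in HE_\uk(N)}f(\pi_{F,p})=\int_{\Omega_p}f\,d\widehat\mu_p^{\rm pl}.
\]
\end{thm}

We now compare the two proofs of Theorem \ref{main}. The proof in \cite{KWY}, which is the only earlier one known to us, applies Arthur's invariant trace formula to a pseudo-coefficient of $\sigma_\uk$. For large weights it expresses the unipotent terms by special values of Shintani zeta functions, following \cite{Wak}, and it reaches $k_n>n+1$ by rationality in $\uk$. The special values are then estimated in four cases, using Saito's explicit formulas, local functional equations and double zeta functions.

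We do not evaluate any unipotent term. We work on $X_N=\Gamma(N)\bs\HH_n$, where $\HH_n$ is the Siegel upper half-space, and argue in three steps.
\begin{itemize}
\item Outside a set of relative volume $O((N_1^\kappa/N)^n)$, called the thin part, every non-identity matrix occurring in the Hecke operator moves points by a distance greater than $2$ (Lemma \ref{geom}).
\item By the Schwarz lemma in one variable, the Bergman density of $S_\uk(\Gamma(N))$ is bounded independently of $N$. So the thin part contributes to the trace at most in proportion to its volume (Lemma \ref{sup}).
\item For $k_n>n+1$ the operator $\db+\db^*$ has a spectral gap. On the rest of $X_N$ we can therefore replace the Bergman kernel by a kernel supported near the diagonal, to which only the identity contributes. The cost is one commutator, supported in the thin part (Lemmas \ref{gap}--\ref{density}).
\end{itemize}

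The third step adapts known ideas from index theory. The cancellation is that of McKean and Singer \cite{MS}. Its use with cutoff functions and finite propagation speed on open manifolds follows Roe \cite{Roe}; see also \cite{CGT,GL}. The relation between index densities and formal degrees is due to Atiyah and Schmid \cite{AS} and Connes and Moscovici \cite{CM}. Exact $L^2$-index and Lefschetz formulas on arithmetic quotients, which require an analysis of the cusps, were obtained in \cite{BM,St1,St2}. For limit formulas without an error term, see \cite{DW,Savin,Yeung}. For scalar weights, the bound in the second step is contained in a theorem of Kramer and Mandal \cite{KM}, proved with heat kernels. What we add is the observation that, with a Hecke operator inserted and the cutoff placed at height about $N/N_1^\kappa$, these ideas give the full saving $N^{-n}$.

Section \ref{pre} fixes notation and states the four classical facts (F1)--(F4) on which the argument rests. Section \ref{asy} proves the trace estimate. Theorems \ref{main} and \ref{vertical} are deduced in Sections \ref{pf1} and \ref{pf2}. No result of \cite{KWY} or \cite{Wak} is used.

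\section{Preliminaries}\label{pre}

All implied constants depend only on $n$ and $\uk$. We give $\HH_n$ the invariant K\"ahler metric $\tr(Y^{-1}dZ\,Y^{-1}d\bar Z)$, where $Y=\operatorname{Im}Z$. Its K\"ahler form is $\omega=\frac i2\tr(Y^{-1}dZ\wedge Y^{-1}d\bar Z)$. Put $o=iI_n$. We choose the Haar measure on $G(\R)$ whose image under $g\mapsto go$ is the Riemannian volume. For $N\ge3$ the group $\Gamma(N)$ is torsion free, so $X_N$ is a complete K\"ahler manifold and $\vol(X_N)=\vol(\Gamma(N)\bs G(\R))$.

Matrices carry the operator norm. The Cartan decomposition gives
\begin{equation}\label{cartan}
\|g^{-1}\|=\|g\|,\qquad \|g\|^2\le e^{\dist(o,go)}\qquad(g\in G(\R)).
\end{equation}
Define the height of $Z\in\HH_n$ by
\[
H(Z)=\min\{\|g\|^2 : g\in G(\R),\ go\in\Gamma(1)Z\}.
\]
The sets $\{H\le t\}$ are compact in $X_N$, and \eqref{cartan} implies
\begin{equation}\label{lip}
H(Z')\le e^{\dist(Z,Z')}H(Z).
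\end{equation}

Let $U$ be the group of matrices $\left(\begin{smallmatrix}v&*\\0&{}^tv^{-1}\end{smallmatrix}\right)\in G(\R)$ with $v$ upper triangular unipotent. For $y\in\R_{>0}^n$ put $a(y)=\diag(y_1^{1/2},\dots,y_n^{1/2},y_1^{-1/2},\dots,y_n^{-1/2})$. In the coordinates $Z=ua(y)o$, the volume is
\begin{equation}\label{measure}
du\,\prod_{j=1}^n y_j^{-(n+1-j)}\frac{dy_j}{y_j}
\end{equation}
for a Haar measure $du$ on $U$. A Siegel set is given by restricting $u$ to a compact set and requiring $y_n\ge c$ and $y_j\ge cy_{j+1}$ for $j<n$, with some $c>0$.

\medskip\noindent
{\bf (F1)} (Reduction theory \cite{Borel,Klingen}.) \emph{Every Siegel set meets only finitely many of its $\Gamma(1)$-translates, and some Siegel set $\mathfrak S$ meets every $\Gamma(1)$-orbit.}
\medskip

On $\mathfrak S$ we have $1\ll y_j\ll y_1$ for all $j$, and hence $H\le\|ua(y)\|^2\ll y_1$.

Let $\rho$ be a rational representation of $\GL_n(\C)$ on a space $V$ with a $\mathrm U(n)$-invariant inner product. Let $E_\rho$ be the holomorphic bundle $\HH_n\times V$, in which a section $F$ has pointwise norm
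\[
|F|(Z)=\|\rho(Y^{1/2})F(Z)\|.
\]
An element $g=\left(\begin{smallmatrix}g_1&g_2\\g_3&g_4\end{smallmatrix}\right)$ of $G(\R)$ acts isometrically by $(Z,v)\mapsto(gZ,\rho(g_3Z+g_4)v)$. Put $E=E_{\rho_\uk}$, where $\rho_\uk$ has highest weight $\uk$. Then $S_\uk(\Gamma(N))$ is the space of holomorphic sections $F$ of $E$ over $X_N$ with $|F|$ bounded.

In what follows, $X$ denotes either $X_N$ or $\HH_n$. Its Bergman density is
\[
B_X(Z)=\sum_j|F_j|(Z)^2,
\]
where $(F_j)$ is an orthonormal basis of the square-integrable holomorphic sections of $E$ over $X$. Equivalently, $B_X(Z)$ is the squared Hilbert--Schmidt norm of evaluation at $Z$.

\medskip\noindent
{\bf (F2)} (Harish-Chandra; see \cite[Chapter VI]{Knapp}.) \emph{For $k_n>n$, the square-integrable holomorphic sections of $E$ over $\HH_n$ form an irreducible unitary representation of $G(\R)$. It is $\sigma_\uk$ or its contragredient, according to convention.}
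\medskip

For such a section, Schur orthogonality gives
\[
\|F\|_2^2=\int_{G(\R)}\|(g^{-1}F)(o)\|^2\,dg=d_\uk^{-1}B_{\HH_n}(o)\|F\|_2^2 .
\]
By homogeneity it follows that
\begin{equation}\label{formal}
B_{\HH_n}\equiv d_\uk .
\end{equation}

A curvature form $\sum\Theta_{ab}\,dz_a\wedge d\bar z_b$ is Nakano semipositive if $\sum\langle\Theta_{ab}v_a,v_b\rangle\ge0$ for all tuples $(v_a)$ in a fibre. This property passes to tensor products of bundles and to orthogonal holomorphic direct summands.

\medskip\noindent
{\bf (F3)} (Nakano's inequality \cite[Chapter VII]{Dem}.) \emph{Let $\Omega^{\rm top}$ be the canonical bundle of a K\"ahler manifold with K\"ahler form $\omega$. Let $L$ be a Hermitian holomorphic line bundle with $i\Theta(L)=\delta\omega$, $\delta>0$, and let $E'$ be Nakano semipositive. Then}
\[
\|\db s\|_2^2+\|\db^*s\|_2^2\ge q\delta\|s\|_2^2
\]
\emph{for every smooth compactly supported $(0,q)$-form $s$ with values in $\Omega^{\rm top}\otimes L\otimes E'$.}
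\medskip

Put $W=\bigoplus_q\Lambda^{0,q}\otimes E$ and $D=\db+\db^*$. Let $\ve$ be multiplication by $(-1)^q$ in degree $q$, so that $\ve D=-D\ve$. For a real smooth function $\chi$, the commutator $[D,\chi]$ is an endomorphism of $W$ of pointwise norm at most $|d\chi|$.

\medskip\noindent
{\bf (F4)} (Chernoff \cite{Ch}.) \emph{On the complete manifold $X$, the operator $D$ is essentially self-adjoint on $C_c^\infty(X,W)$. The group $e^{itD}$ preserves this space and enlarges supports by a distance at most $|t|$.}
\medskip

Fix once and for all an even real function $\phi\in C_c^\infty(-1,1)$ with integral one, and put
\[
A=\int\phi(t)e^{itD}\,dt .
\]
This operator is self-adjoint, commutes with $\ve$ and $D$, and is the identity on $\ker D$. Each $D^jA$ is bounded, so by elliptic regularity $A$ maps $L^2$ continuously to $C^\infty$. Thus
\[
A_Z:L^2(X,W)\to W_Z,\qquad s\mapsto(As)(Z),
\]
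is bounded and depends continuously on $Z$. For a bounded operator $\Phi$, the operator $A\Phi A$ has the continuous kernel $A_Z\Phi A_{Z'}^*$. For a continuous compactly supported endomorphism $b$ of $W$, we have $AbA=\int_XA_Z^*b(Z)A_Z\,d\vol(Z)$. Hence $AbA$ is of trace class, and
\begin{equation}\label{trace}
\Tr(\Phi AbA)=\int_X\tr\big(b(Z)A_Z\Phi A_Z^*\big)\,d\vol(Z).
\end{equation}
For the same reason $(DA)bA$ and $Ab(DA)$ are of trace class.

Let $\cK(Z,Z')$ be the kernel of $A^2$ on $\HH_n$. It is $G(\R)$-invariant, and by (F4) it vanishes when $\dist(Z,Z')>2$. Summation over $\Gamma(N)$ intertwines the groups $e^{itD}$ on $C_c^\infty(\HH_n,W)$ and $C_c^\infty(X_N,W)$, by uniqueness for the equation $\partial_ts=iDs$. Therefore the kernel of $A^2$ on $X_N$ is $\sum_{\gamma\in\Gamma(N)}\gamma\,\cK(\gamma^{-1}Z,Z')$.

Finally, let $\Delta$ be the group of $\gamma\in G(\Z[1/N_1])$ with $\gamma\equiv1\bmod N$. By strong approximation, we have $\Delta/\Gamma(N)=G(\Q_{S_1})/K_{S_1}$ and
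\[
\Gamma(N)\bs G(\R)=G(\Q)\bs G(\A)/K_{S_1}K^S(N).
\]
Right convolution by $h\in\cH^{\rm ur}(G(\Q_{S_1}))^\kappa$ therefore acts on sections of $W$ over $X_N$ by
\[
T_hs=\sum_{\gamma\in\Delta/\Gamma(N)}h(\gamma)\,\gamma s .
\]
Right translations are unitary, so $\|T_h\|\le\|h\|_1$ on $L^2(X_N,W)$. The operator $T_h$ preserves $C_c^\infty(X_N,W)$ and commutes there with $\ve$ and $D$. By (F4) it commutes with every bounded Borel function of $D$. In particular $AT_hA=T_hA^2$, and comparing kernels gives
\begin{equation}\label{kernel}
A_ZT_hA_Z^*=\sum_{\gamma\in\Delta}h(\gamma)\,\gamma\,\cK(\gamma^{-1}Z,Z).
\end{equation}

\section{Asymptotics of traces of Hecke operators}\label{asy}

We begin with the geometry of the thin part.

\begin{lem}\label{geom}
Let $N\ge3$ and $Q\ge1$ be integers, and let $Z\in\HH_n$.
\begin{enumerate}
\item For all $t>0$, the set $\{H>t\}\subset X_N$ has volume $O(t^{-n}\vol(X_N))$.
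\item The number of $\gamma\in\Gamma(N)$ with $\dist(Z,\gamma Z)\le2$ is $O((1+H(Z)/N)^{4n^2})$.
\item Suppose that $1\ne\gamma\in G(\Q)$ and $Q(\gamma-1)\in NM_{2n}(\Z)$. If $H(Z)\le N/(4Q)$, then $\dist(Z,\gamma Z)>2$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $H$ is $\Gamma(1)$-invariant, for (1) it suffices to bound the volume of $\mathfrak S\cap\{H>t\}$ by $O(t^{-n})$. On this set $y_1\gg t$ and $y_2,\dots,y_n\gg1$, so the bound follows by integrating \eqref{measure}.

Write $Z=go$, and choose $\delta\in\Gamma(1)$ with $\|\delta g\|^2=H(Z)$. Every non-zero $M\in M_{2n}(\Z)$ satisfies
\begin{equation}\label{sep}
1\le\|\delta M\delta^{-1}\|\le H(Z)\,\|g^{-1}Mg\| .
\end{equation}
If $\dist(Z,\gamma Z)\le2$, then $\|g^{-1}\gamma g\|\le e$ by \eqref{cartan}. By \eqref{sep}, the matrices $g^{-1}\gamma g$ with $\gamma\in\Gamma(N)$ are at mutual distance at least $N/H(Z)$ in the $4n^2$-dimensional space $M_{2n}(\R)$. This gives (2). In (3), \eqref{sep} gives $\|g^{-1}\gamma g-1\|\ge4$, so that $\|g^{-1}\gamma g\|>e$.
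\end{proof}

The next lemma shows that cusp forms cannot concentrate in the thin part. It includes the classical fact that square-integrable holomorphic forms of these weights are cuspidal (cf.\ \cite{Wallach}).

\begin{lem}\label{sup}
The square-integrable holomorphic sections of $E$ over $X_N$ are exactly the elements of $S_\uk(\Gamma(N))$. Moreover $B_{X_N}(Z)\ll1$, uniformly in $Z$ and $N$.
\end{lem}

\begin{proof}
Since $X_N$ has finite volume and $E$ has fixed rank, it is enough to show that $|F|\ll1$ for every holomorphic section with $\|F\|_2=1$. By the mean value inequality at $o$ and homogeneity, $|F|(Z)^2$ is at most a constant times the integral of $|F|^2$ over the unit ball about $Z$ in $\HH_n$. Lemma \ref{geom}(2) bounds the fibres of the map from this ball to $X_N$. Hence
\begin{equation}\label{poly}
|F|(Z)\ll(1+H(Z)/N)^{2n^2}.
\end{equation}

We now restrict $F$ to a curve. Put $\iota(z)=\diag(z,i,\dots,i)$ for $z=x+it\in\HH_1$. For $g=ua(y)$, consider the holomorphic function $f_g(z)=(g^{-1}F)(\iota(z))$. Let $\nu(x)$ be the central element of $U$ that adds $x$ to the upper left entry of $Z$. Then $g\nu(x)=\nu(y_1x)g$ and $\nu(N)\in\Gamma(N)$. So $f_g$ has period $N/y_1$, and
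\[
f_g(z)=\sum_{m\in\Z}c_m(g)\zeta^m,\qquad \zeta=e^{2\pi iy_1z/N}.
\]
All coordinates of the weights of $\rho_\uk$ lie between $k_n$ and $k_1$. Therefore
\begin{equation}\label{slice}
\min(t^{k_1},t^{k_n})\,\|f_g(x+it)\|^2\le|F|\big(g\iota(x+it)\big)^2 .
\end{equation}

We claim that $c_m(g)=0$ for $m\le0$. Fix $y_1$, and let $(u,y_2,\dots,y_n)$ range over a compact set. The points
\[
g\iota(x+it)=u\nu(y_1x)\,a(ty_1,y_2,\dots,y_n)\,o\qquad(0\le x\le N/y_1,\ t\ge1)
\]
lie in a Siegel set, on which $|F|^2$ is integrable by (F1). By \eqref{measure}, \eqref{slice} and Fubini's theorem,
\[
\int_1^\infty\!\!\int_0^{N/y_1}\|f_g(x+it)\|^2\,t^{k_n-n-1}\,dx\,dt<\infty
\]
for almost all $(u,y_2,\dots,y_n)$. Since $k_n>n$, Parseval's formula gives the claim for these $g$. It holds for all $g$ by continuity.

As $\Gamma(1)$ normalizes $\Gamma(N)$, we may replace $F$ by a $\Gamma(1)$-translate. So it suffices to bound $|F|$ at a point $go\in\mathfrak S$, where $H\ll y_1$. If $y_1\le N$, we use \eqref{poly}. If $y_1>N$, the segment $0\le x\le1$, $t=\frac12$ covers a full period of $f_g$, and its image under $g\iota$ stays at bounded distance from $go$. By \eqref{lip}, \eqref{poly} and \eqref{slice}, we have $\|f_g\|\ll(y_1/N)^{2n^2}$ on the line $t=\frac12$. The Schwarz lemma in the variable $\zeta$ now gives
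\[
|F|(go)=\|f_g(i)\|\ll e^{-\pi y_1/N}(y_1/N)^{2n^2}\ll1 .\qedhere
\]
\end{proof}

The following lemma is the only place where we need $k_n>n+1$ rather than $k_n>n$.

\begin{lem}\label{gap}
For $X=X_N$ or $\HH_n$, the kernel of $D$ consists of the square-integrable holomorphic sections of $E$. The rest of the spectrum of $D$ lies in $\{\lambda:\lambda^2\ge\frac12\}$.
\end{lem}

\begin{proof}
The bundle $E_{\rm std}$ of the standard representation has metric matrix $Y$. Its curvature is $\db(Y^{-1}\partial Y)$, which equals $-\frac14d\bar Z\wedge dZ$ at $o$. Write $Z=\sum z_aM_a$ in a basis $(M_a)$ of the real symmetric matrices. Then $\Theta_{ab}=\frac14M_bM_a$, and
\[
\sum_{a,b}\langle\Theta_{ab}v_a,v_b\rangle=\tfrac14\Big\|\sum_aM_av_a\Big\|^2\ge0 .
\]
By homogeneity $E_{\rm std}$ is Nakano semipositive everywhere. Taking the trace shows that $L=E_{\det}$ has $i\Theta(L)=\omega/2$. The invariant volume is a constant times $(\det Y)^{-n-1}$ times Lebesgue measure, so $\Omega^{\rm top}\simeq L^{n+1}$ as homogeneous Hermitian bundles. Hence
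\[
E\simeq\Omega^{\rm top}\otimes L\otimes E_{\rho'},\qquad \rho'=\rho_\uk\otimes{\det}^{-n-2}.
\]
Since $k_n\ge n+2$, the representation $\rho'$ is polynomial. Thus $E_{\rho'}$ is an orthogonal holomorphic summand of a tensor power of $E_{\rm std}$, and it is Nakano semipositive. As $D^2$ preserves degrees, (F3) gives
\begin{equation}\label{nak}
\|Ds\|_2^2\ge\tfrac12\sum_{q\ge1}\|s_q\|_2^2,
\end{equation}
where $s_q$ is the component of degree $q$. This holds for $s\in C_c^\infty(X,W)$, and by (F4) on the whole domain of $D$.

It follows that $\ker D$ lies in degree zero, where $D=\db$. Conversely, a square-integrable holomorphic section lies in $\ker D^*=\ker D$. Now consider the spectral subspace for $0<\lambda^2<\frac12$. It is stable under $\ve$ and $D$. Its odd part is zero by \eqref{nak}, and $D$ maps its even part injectively to its odd part. So it is zero.
\end{proof}

Let $P$ be the orthogonal projection onto $\ker D$. Let $R$ be zero on $\ker D$ and equal to $D^{-1}$ on its orthogonal complement. By Lemma \ref{gap},
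\[
\|R\|\le\sqrt2,\qquad \ve R=-R\ve,\qquad \ve P=P\ve=AP=PA=P .
\]
We can now state the McKean--Singer cancellation with a cutoff.

\begin{lem}\label{cancel}
Let $T=T_h$ if $X=X_N$, and let $T=1$ if $X=\HH_n$. For every real $\chi\in C_c^\infty(X)$,
\[
\Tr(TP\chi P)=\Tr(\ve TA\chi A)-\tfrac12\Tr\big(\ve TRA[D,\chi]A\big).
\]
\end{lem}

\begin{proof}
Put $A'=DA$. Then $A[D,\chi]A=A'\chi A-A\chi A'$ and $RA'=A'R=(1-P)A$. The operator $R$ anticommutes with $\ve T$, while $P$ commutes with it. By cyclicity of the trace,
\begin{align*}
\Tr(\ve TRA'\chi A)&=\Tr(\ve T(1-P)A\chi A),\\
\Tr(\ve TRA\chi A')&=-\Tr(\ve TA\chi A'R)=-\Tr(\ve T(1-P)A\chi A).
\end{align*}
Subtract the second line from the first, and use
\[
\Tr(\ve TPA\chi A)=\Tr(\ve TPA\chi AP)=\Tr(TP\chi P).\qedhere
\]
\end{proof}

Applied on $\HH_n$, this identity determines the constant in the main term.

\begin{lem}\label{density}
For every $Z\in\HH_n$ we have $\tr(\ve\cK(Z,Z))=d_\uk$.
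\end{lem}

\begin{proof}
The left side is a constant $\beta$ by invariance. Take $X=\HH_n$. The endomorphism $A_oRA_o^*$ of $W_o$ anticommutes with $\ve$ and commutes with the stabilizer of $o$. This stabilizer contains $\left(\begin{smallmatrix}0&-I_n\\I_n&0\end{smallmatrix}\right)$, which acts by $-1$ on the tangent space and by the scalar $\rho_\uk(iI_n)$ on $E_o$. It therefore acts on $W_o$ by a non-zero multiple of $\ve$. Hence $A_oRA_o^*=0$, and by homogeneity $A_ZRA_Z^*=0$ for all $Z$.

By \eqref{trace}, the last term in Lemma \ref{cancel} vanishes, and the lemma reads $\int\chi B_{\HH_n}=\beta\int\chi$. Now use \eqref{formal}.
\end{proof}

\begin{thm}\label{estimate}
Let $k_n>n+1$, let $N\ge3$ be prime to $N_1$, and let $h\in\cH^{\rm ur}(G(\Q_{S_1}))^\kappa$. Then
\[
\Tr\big(T_h|_{S_\uk(\Gamma(N))}\big)=\vol(X_N)\Big(d_\uk\,h(1)+O\big(\|h\|_1N_1^{n\kappa}N^{-n}\big)\Big).
\]
\end{thm}

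\begin{proof}
Put $Q=N_1^\kappa$ and $\tau=N/(4Q)$. The thin part is $X'=\{H>\tau/e^2\}\subset X_N$. By Lemma \ref{geom}(1),
\begin{equation}\label{thin}
\vol(X')\ll Q^nN^{-n}\vol(X_N).
\end{equation}
On $\HH_n$, convolve the characteristic function of $\{H\le\tau/e\}$ with a fixed smooth non-negative radial kernel of mass one, supported within distance one. By \eqref{lip} we obtain $\chi\in C_c^\infty(X_N)$ such that
\[
0\le\chi\le1,\qquad |d\chi|\ll1,\qquad \operatorname{supp}\chi\subset\{H\le\tau\},
\]
and both $1-\chi$ and $d\chi$ vanish outside $X'$. (For small $\tau$ we may have $\chi=0$ and $X'=X_N$, which does no harm.)

If $\gamma\in\Delta$ and $h(\gamma)\ne0$, then $Q(\gamma-1)\in NM_{2n}(\Z)$, as one checks at each prime. So for $Z\in\operatorname{supp}\chi$, Lemma \ref{geom}(3) shows that only $\gamma=1$ contributes to \eqref{kernel}. Applying this to $h$ and to the characteristic function of $K_{S_1}$, we get
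\begin{equation}\label{local}
A_ZT_hA_Z^*=h(1)\cK(Z,Z),\qquad A_ZA_Z^*=\cK(Z,Z)\qquad(Z\in\operatorname{supp}\chi).
\end{equation}
The first equality, \eqref{trace} and Lemma \ref{density} give $\Tr(\ve T_hA\chi A)=d_\uk h(1)\int\chi$.

By Lemmas \ref{sup} and \ref{gap}, $P$ is the projection onto $S_\uk(\Gamma(N))$, and its rank $\int B_{X_N}$ is finite. Lemma \ref{cancel} now yields the exact formula
\begin{multline*}
\Tr(T_hP)-d_\uk h(1)\vol(X_N)\\
=\Tr\big(T_hP(1-\chi)P\big)-d_\uk h(1)\int_{X_N}(1-\chi)-\tfrac12\Tr\big(\ve T_hRA[D,\chi]A\big).
\end{multline*}
Each term on the right is $O(\|h\|_1\vol(X'))$. Indeed, $P(1-\chi)P$ is a positive operator, so the first term has absolute value at most $\|T_h\|\int(1-\chi)B_{X_N}$, and Lemma \ref{sup} applies. For the second we use $|h(1)|\le\|h\|_1$. By \eqref{trace}, the third has absolute value at most
\[
\|T_h\|\,\|R\|\int_{X'}|d\chi|\,\tr(A_ZA_Z^*)\,d\vol(Z),
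\]
and by \eqref{local} we have $\tr(A_ZA_Z^*)=\tr\cK(o,o)\ll1$ wherever $d\chi\neq0$. The theorem follows from \eqref{thin}.
\end{proof}

\begin{remark}
One could try to compute the trace by summing the Bergman kernel of $\HH_n$ over $\Gamma(N)$, as in Godement's formula. That kernel is integrable only for $k_n>2n$, and its unipotent terms would still have to be estimated. The kernel $\cK$ avoids both problems because it vanishes away from the diagonal. Taking $S_1=\emptyset$ in Theorem \ref{estimate}, we also recover the asymptotic
\begin{equation}\label{dim}
\dim S_\uk(\Gamma(N))=d_\uk\vol(X_N)\big(1+O(N^{-n})\big),
\end{equation}
which is a consequence of the exact dimension formula in \cite{Wak}. The exact formulas of \cite{Wak} and \cite[Theorem 3.7]{KWY} also identify the lower order terms, which our argument does not.
\end{remark}

\section{Plancherel equidistribution; proof of Theorem \ref{main}}\label{pf1}

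Under the standard correspondence between Siegel cusp forms and cuspidal representations, the Hecke module $S_\uk(\Gamma(N))$ is the sum of the spaces $\pi_f^{K_{S_1}K^S(N)}$ with $\pi_\infty\simeq\sigma_\uk$, each taken $m_{\rm cusp}(\pi)$ times. Therefore
\[
\widehat\mu_{N,S_1,\uk}(\widehat h)=\frac{\Tr(T_h|_{S_\uk(\Gamma(N))})}{d_\uk\vol(X_N)} .
\]
The Plancherel formula says that $\widehat\mu^{\rm pl}_{S_1}(\widehat h)=h(1)$. By Theorem \ref{estimate}, it remains to prove that $\|h\|_1\le N_1^{8n^2\kappa}$ when $|h|\le1$.

Suppose that $x\in G(\Q_p)$ and $p^\kappa x$ is integral. Since $x$ is symplectic, $p^\kappa x^{-1}$ is integral too. The coset $xG(\Z_p)$ is determined by the lattice $x\Z_p^{2n}$, which contains $p^\kappa\Z_p^{2n}$. Hence the coset is determined by the class of $x$ in $p^{-\kappa}M_{2n}(\Z_p)/p^\kappa M_{2n}(\Z_p)$. There are $p^{8n^2\kappa}$ such classes. Taking the product over $p\in S_1$ completes the proof. \qed

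\begin{remark}\label{normal}
The normalization \eqref{mu} is the one for which \cite[Theorem 1.1]{KWY} is equivalent to the trace estimate \cite[Theorem 3.10]{KWY} from which it is deduced there. The constant called $\dim\xi$ in \cite[(1.1)]{KWY} is identified with $d_\uk$ in Section 6 of that paper. In the arXiv version, that formula also carries an extra factor $\mu^S(U)^{-1}$. This factor must be omitted, since otherwise the mass of the unramified dual would tend to infinity with $N$.
\end{remark}

\section{The vertical Sato--Tate theorem; proof of Theorem \ref{vertical}}\label{pf2}

Satake parameters identify $\Omega_p$ with a compact Hausdorff space. The functions $\widehat h$, for $h$ in the unramified Hecke algebra at $p$, form a unital algebra on $\Omega_p$ that separates points and is stable under complex conjugation. They are therefore dense in $C(\Omega_p)$. For $f=\widehat h$, the assertion follows from Theorem \ref{estimate} with $S_1=\{p\}$, together with \eqref{dim}. Both sides of the assertion are given by probability measures, so it extends to every continuous $f$. \qed

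\begin{remark}
For $k_1>\dots>k_n>n+1$, \cite[Theorem 1.2]{KWY} states this result on the tempered part of $\Omega_p$. That formulation uses the temperedness of the individual $\pi_{F,p}$, which is a separate theorem. We neither use nor reprove it.
\end{remark}

\end{document}
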